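# The inverse of a Lipschitz biholomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Lipschitz biholomorphism between bounded domains in $\mathbb C^n$ with $C^{1,\alpha}$ boundary is bi-Lipschitz. No pseudoconvexity is assumed. In almost complex manifolds the same holds for every $C^{1,1}$ target if the map is injective on the boundary. For pseudoconvex targets it holds unless the map collapses an entire curve, which is impossible for tamed structures and in real dimension four. These results strengthen theorems of Fornaess and of Diederich and Sukhov.

## 1. Results

Let $(M,J)$ and $(M',J')$ be smooth almost complex manifolds of real dimension $2n$, with Hermitian metrics. Let $D\Subset M$ and $D'\Subset M'$ be domains, and let $F:D\to D'$ be a pseudoholomorphic diffeomorphism with inverse $G$. We ask when boundary regularity of $F$ forces boundary regularity of $G$.

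### Previous results

Fornaess [Fo] proved that if $D,D'\subset\mathbb C^n$ are pseudoconvex with $C^2$ boundary and $F\in C^2(\overline D)$, then $F$ is a diffeomorphism of the closures. Diederich and Sukhov [DS1] gave the almost complex version, for $C^2$ boundaries, $F\in C^2(\overline D)$, and a target with a plurisubharmonic defining function. The exhaustion functions of [DS2] supply the Hopf lemma needed there when the target is Levi pseudoconvex of class $C^3$.

Without pseudoconvexity, Baouendi, Huang and Rothschild [BHR] proved a Hopf lemma for $C^\infty$ maps in $\mathbb C^n$ under a finite type hypothesis. Other regularity theorems assume strict pseudoconvexity [Fe, CGS], Condition R [Be], or quasiconformality [KZ]. I know of no earlier result removing pseudoconvexity from Fornaess's theorem in general, even for $C^\infty$ data.

### New results

Suppose that the boundaries are $C^1$ and $dF$ is bounded. Then $F$ extends to a Lipschitz map $\overline D\to\overline D'$ taking $\partial D$ onto $\partial D'$. Consider the condition

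**(E)** There is no nonconstant $J$-holomorphic map $g:\mathbb C\to\partial D$ such that $F\circ g$ is constant.

**Theorem 1.** *Let $\partial D$ and $\partial D'$ be of class $C^{1,\alpha}$ for some $\alpha>0$, and let $dF$ be bounded. Then $F:\overline D\to\overline D'$ is a bi-Lipschitz homeomorphism in each of the following cases.*

* **(A)** *$M=M'=\mathbb C^n$ with the standard structure.*
* **(B)** *$\partial D'$ is $C^{1,1}$ and $F$ is injective on $\partial D$.*
* **(C)** *Condition (E) holds, and either $\partial D'$ is $C^2$ and Levi pseudoconvex, or $D'$ has a $C^1$ defining function that is plurisubharmonic in $D'$ near $\partial D'$.*

*In each case, if $F\in C^k(\overline D)$ with $k\ge1$, then $F$ is a $C^k$ diffeomorphism of the closures.*

The last assertion follows from the first and the formula $dG=(dF)^{-1}\circ G$.

**Proposition 2.** *In case (C), condition (E) follows from the other hypotheses if $n\le2$, or if $J$ is tamed by a symplectic form near $\partial D$. The latter holds if there is a strictly plurisubharmonic function near $\partial D$, so in particular for Stein structures.*

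Cases (A) and (B) require no convexity. In all three cases the map need only be Lipschitz instead of $C^2$. With a plurisubharmonic defining function, as in [DS1], both boundaries need only be $C^{1,\alpha}$.

**The role of (E).** The statement in [DS1] has no hypothesis like (E). Its proof, however, starts by assuming that $G$ maps a one-sided neighbourhood of a boundary point into a small chart on which $|z|^2$ is strictly plurisubharmonic. This assumption is used in the Kobayashi estimate, and it implies (E). Thus (C) contains everything that argument proves. It also contains the statement as printed if $n\le2$, if $J$ is tamed, or if $\partial D$ contains no entire curve. In the remaining situation I cannot justify that localization, and I prove only that $F$ is bi-Lipschitz or collapses an entire curve.

**Sharpness.** One cannot replace $C^{1,\alpha}$ by $C^1$, as the classical example $F(z)=z/\log(1/z)$ on a small disc $\{|z-r|<r\}$ shows. Here $\operatorname{Re}F'>0$ in the disc, and $F'$ and $\arg F'$ extend continuously to its closure. So $F$ is univalent and its image has $C^1$ boundary, but $F'(0)=0$.

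**Method.** Section 3 reduces the theorem to a Hopf lemma, by a differential inequality for $dF$ along a transversal ray. It uses large complex tangential discs, as in [Fo, DS1] and in Stein's theorem on tangential smoothness [St]. Section 4 proves (C) and Proposition 2. Section 5 proves (A) by deforming an almost tangent disc, an idea from Tumanov [Tu] and from work of Baracco and Zampieri on tangent discs. Section 6 proves (B) by confining a gradient to a cone, in the spirit of Caffarelli's monotonicity cones for free boundaries.

## 2. Preliminaries

We may assume $\alpha\le1/2$. Put $\beta=\alpha/2$. Choose $C^{1,\alpha}$ defining functions with $D=\{\delta>0\}$ and $D'=\{\delta'>0\}$. In the domains they are comparable to the boundary distances. Set
$$u=\delta'\circ F,\qquad \lambda=u/\delta .$$
Then $0<\lambda\le C$. The *Hopf condition* is

**(H)** $\ \inf_D\lambda>0$.

For a real function $f$, write $\partial f=df-i\,df\circ J$. This is the complex linear form with real part $df$. Write $\zeta=x+iy$ and $\mathbb D_r=\{|\zeta|<r\}$. Local computations take place in finitely many fixed charts.

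We use the following standard facts [NW, Si, MS].

1. For $z$ in a compact set and a unit vector $X\in T_zM$, there is a $J$-holomorphic disc $\phi$ with $\phi(0)=z$ and $\phi_x(0)=X$. Its radius and the bounds on its derivatives are uniform.
2. For pseudoholomorphic maps into a compact set, a bound on first derivatives gives interior bounds on all derivatives. These bounds are uniform for smoothly convergent structures.
3. (Brody rescaling.) Let $g_k$ be $J$-holomorphic maps from $\mathbb D_1$ into a compact set, with $\sup_{\mathbb D_{1/2}}|dg_k|\to\infty$. After affine reparametrizations, a subsequence converges to a nonconstant entire curve.

Differentiating $g_y=J(g)g_x$ shows that in a chart every $J$-holomorphic disc satisfies
$$|\Delta g|\le C|dg|^2. \tag{1}$$

### The equation for $dF$

Let $\theta$ be a local coframe of $(1,0)$-forms on $M$, written as a column. Write $(d\theta)^{1,1}=a\wedge\theta$, where $a$ is a matrix of $(0,1)$-forms. Define $\theta',a'$ similarly on $M'$.

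Then $F^*\theta'=\Phi\theta$, where $\Phi$ is a bounded function with values in $GL_n(\mathbb C)$. Applying $d$ and taking $(1,1)$-parts gives $(d\Phi)^{0,1}=(F^*a')\Phi-\Phi a$.

For a $J$-holomorphic disc $g$ in $D$, write $g^*a=b\,d\bar\zeta$ and $(F\circ g)^*a'=b'\,d\bar\zeta$. We obtain
$$(\Phi\circ g)_{\bar\zeta}=b'(\Phi\circ g)-(\Phi\circ g)b,\qquad |b|\le C|dg|,\qquad |b_\zeta|\le C|dg|^2. \tag{2}$$
The last estimate follows from $b_\zeta\,d\zeta\wedge d\bar\zeta=g^*da$.

### Normal discs and barriers

Every $z\in D$ close to $\partial D$ lies on a *normal disc*. By this we mean a $J$-holomorphic disc $\phi$ in $M$, with uniform radius and derivative bounds, such that
$$\phi(s)=z,\quad s\asymp\delta(z),\qquad \delta(\phi(\zeta))=c_\phi\operatorname{Re}\zeta+O(|\zeta|^{1+\alpha}),\quad c_\phi\asymp1. \tag{3}$$
To construct it, take a disc through $z$ in the direction $\nabla\delta$, move the parameter origin to a nearest zero of $\delta\circ\phi$, and rotate. The same applies to $D'$.

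For a large fixed $L$ and small $r$, put
$$\Omega_r=\{|\zeta|<r,\ \operatorname{Re}\zeta>L|\zeta|^{1+\alpha}\}.$$
Then $\delta\circ\phi\asymp\operatorname{Re}\zeta$ on $\overline\Omega_r$. The boundary of $\Omega_r$ consists of a curve $\Gamma_r$, on which $\operatorname{Re}\zeta=L|\zeta|^{1+\alpha}$, and an *outer arc* in $\{|\zeta|=r\}$. For fixed $r$, all normal discs map the outer arc into one compact subset of $D$.

Let $H_\pm(\zeta)=\zeta\pm\zeta^{1+\beta}$. Since $\cos((1+\beta)\pi/2)<0$ and $\beta<\alpha$, for small $r$ we have
$$\operatorname{Re}H_+\le-c|\zeta|^{1+\beta}\ \text{ on }\Gamma_r,\qquad \operatorname{Re}H_-\ge c|\zeta|^{1+\beta}\ \text{ on }\overline\Omega_r. \tag{4}$$
The functions $B_\pm=\operatorname{Re}H_\pm\pm|\zeta|^{1+\alpha}$ satisfy the same inequalities with a smaller $c$. They have bounded gradients, and
$$\pm\Delta B_\pm\ge|\zeta|^{\alpha-1},\qquad B_\pm(s)\asymp s\quad(0<s<r). \tag{5}$$

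### The normal derivative

**Lemma 3.** *Let $q_k\in\partial D$, $q_k\to p$, and $s_k\to0^+$. In charts, a subsequence of*
$$F_k(X)=s_k^{-1}\big(F(q_k+s_kX)-F(q_k)\big)$$
*converges to a Lipschitz map $F_\infty$ on the half-space $\{d\delta_p\ge0\}$, and*
$$\partial\delta'_{F(p)}\circ F_\infty=\lambda_0\,\partial\delta_p .$$
*Here $\lambda_0=\lim\lambda(q_k+s_kX)$, locally uniformly for $X$ in the open half-space. Moreover,*
$$du-\lambda\,d\delta\longrightarrow0\quad\text{uniformly as }z\to\partial D. \tag{6}$$

*Proof.* Extend $F$ in the chart as a Lipschitz map. By Arzelà–Ascoli, a subsequence of $F_k$ converges locally uniformly. By fact 2, it converges in $C^1_{\rm loc}$ on the open half-space. There $F_\infty$ is holomorphic for the constant structures $J_p$ and $J'_{F(p)}$.

The function $h=d\delta'_{F(p)}\circ F_\infty$ is the limit of $u(q_k+s_kX)/s_k$. It is pluriharmonic and satisfies $0\le h\le C\,d\delta_p$. Reflection and Liouville's theorem give $h=\lambda_0\,d\delta_p$. Holomorphic functions with the same real part and the same value at $0$ coincide, which proves the first assertion.

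For (6), let $z_k\to p$. Take $q_k$ to be a nearest boundary point in the chart, and $s_k=|z_k-q_k|$. The points $(z_k-q_k)/s_k$ converge to an interior point of the half-space. Hence, along a subsequence, $\lambda(z_k)\to\lambda_0$ and $du_{z_k}\to\lambda_0\,d\delta_p$. ∎

## 3. An estimate along a ray

Work in charts about $p\in\partial D$ and $F(p)$.

**Proposition 4.** *Assume (E). Fix $0\le\varepsilon\le\alpha/8$ and $c_0>0$. For every sufficiently small $s_0>0$ there is a constant $C$ with the following property.*

*Let $q\in\partial D$ be near $p$, let $e$ be a unit vector with $d\delta_q(e)\ge c_0$, and put $z_s=q+se$. Suppose that $0<s_1\le s_0$ and*
$$u(z_s)\ge c_0s^{1+\varepsilon},\qquad du_{z_s}(e)\ge c_0s^\varepsilon\qquad(s_1\le s\le s_0). \tag{7}$$
*Then $\|dF(z_{s_1})^{-1}\|\le Cs_1^{-\varepsilon}$.*

*Proof.* Let $A(s)=DF(z_s)$ be the real Jacobian matrix. Let $\ell=\partial\delta'_{F(q)}$, regarded as a constant form in the target chart.

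*Step 1.* We claim that for $s_1\le s\le s_0$,
$$|\dot A(s)X|\le Cs^{\beta-1}|A(s)X|\qquad\text{whenever }\ell(A(s)X)=0. \tag{8}$$

Normalize $Y=A(s)X$ to have length one. By fact 1, choose a disc $\psi$ with $\psi(0)=F(z_s)$ and $\psi_x(0)=Y$. Since $|F(z_s)-F(q)|\le Cs$, we have $|\partial\delta'_{F(z_s)}(Y)|\le Cs^\alpha$. Therefore
$$\delta'(\psi(\zeta))\ge c_0s^{1+\varepsilon}-Cs^\alpha|\zeta|-C|\zeta|^{1+\alpha}.$$
For $|\zeta|\le R:=s^{1-\beta}$, both error terms are $O(s^{1+\alpha/4})$. So if $s_0$ is small, $g(\zeta)=G(\psi(R\zeta))$ is defined on $\mathbb D_1$.

For small $s_0$, these discs satisfy a uniform bound $|dg|\le C$ on $\mathbb D_{1/2}$. Otherwise we could apply fact 3 to a sequence with $s\to0$. Since $\operatorname{diam}F(g(\mathbb D_1))\le CR\to0$, this would give a nonconstant entire curve in a fibre of $F$. Fibres over $D'$ are points, so the curve would lie in $\partial D$, contrary to (E).

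On a smaller disc of fixed radius, $g$ therefore stays in the chart. By fact 2, the coefficients $b,b'$ in (2) have uniformly bounded derivatives there. Since $\Phi\circ g$ is bounded, interior estimates for $\partial/\partial\bar\zeta$ give $|d(\Phi\circ g)(0)|\le C$.

The matrix $DF$ is obtained from $\Phi$ by multiplication with smooth matrix functions of $z$ and $F(z)$. Hence also $|d(DF\circ g)(0)|\le C$. Now $g_x(0)=RX$, and second derivatives are symmetric, so
$$|\dot A(s)X|=|D^2F(z_s)(X,e)|\le C/R.$$
This proves (8).

*Step 2.* Let $\Pi=\operatorname{span}_{\mathbb R}(e,J_qe)$ and $T(s)=\ell\circ A(s)|_\Pi$. Since $dF$ is complex linear,
$$T(s)(xe+yJ_qe)=(x+iy)\,\partial u_{z_s}(e)+O(s^\alpha|x+iy|).$$
By (7), for small $s_0$ the map $T(s):\Pi\to\mathbb C$ is invertible, with $\|T(s)^{-1}\|\le Cs^{-\varepsilon}$.

Fix any vector $X$ and define
$$Z(s)=-T(s)^{-1}\ell(A(s)X)\in\Pi,\qquad V(s)=A(s)(X+Z(s)).$$
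Then $\ell(V)=0$. Differentiation gives
$$\dot V=\dot A(X+Z)+A\dot Z,\qquad T\dot Z=-\ell\big(\dot A(X+Z)\big).$$
Applying (8) to $X+Z(s)$, we get
$$|\dot V|+|\dot Z|\le Cs^{\beta-1-\varepsilon}|V|.$$
The coefficient is integrable at $0$. By Gronwall's inequality,
$$|V(s_0)|+|Z(s_0)-Z(s_1)|\le C|V(s_1)|,$$
with $C$ independent of $s_1$.

The points $z_{s_0}$ lie in a compact subset of $D$, so $|X+Z(s_0)|\le C|V(s_0)|$. Consequently
$$|X|\le|Z(s_1)|+C|V(s_1)|\le Cs_1^{-\varepsilon}|A(s_1)X|.\qquad∎$$

**Corollary 5.** *For $C^{1,\alpha}$ boundaries and bounded $dF$, the map $F$ is bi-Lipschitz if and only if (E) and (H) hold.*

*Proof.* Necessity is clear. Conversely, (H) and (6) give (7) with $\varepsilon=0$ for all small $s$. The rays fill a one-sided neighbourhood of $p$, so $dG$ is bounded by Proposition 4 and compactness. Since $\partial D'$ is $C^1$, the map $G$ is Lipschitz. ∎

## 4. Pseudoconvex targets

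### Proof of Theorem 1(C)

By Corollary 5 it suffices to prove (H). Let $\mathcal Lf(X)=-d(df\circ J')(X,J'X)$ be the Levi form. For a $J'$-holomorphic disc $\psi$ one has $\Delta(f\circ\psi)=\mathcal Lf(\psi_x)$.

Suppose first that $\partial D'$ is $C^2$ and Levi pseudoconvex. Near $\partial D'$, take $\delta'$ to be the signed Riemannian distance, which is $C^2$. At boundary points $\mathcal L\delta'\le0$ on $\ker\partial\delta'$. Hence $\mathcal L\delta'(X)\le C|X||\partial\delta'(X)|$ there, for every $X$.

Along normal geodesics, $\nabla\delta'$ is parallel and the Hessian of $\delta'$ satisfies the Riccati equation. So in a parallel frame the coefficients of $\partial\delta'$ and $\mathcal L\delta'$ are uniformly Lipschitz along these geodesics. In $D'$ near the boundary we obtain
$$\mathcal L\delta'(X)\le C\delta'|X|^2+C|X||\partial\delta'(X)|.$$
(For $C^3$ boundaries this inequality appears in [DS2].)

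Let $\phi$ be a normal disc through $z=\phi(s)$, and put $h=u\circ\phi$. Since $d(F\circ\phi)$ is bounded,
$$\Delta h\le C_1(h+|\nabla h|)\quad\text{on }\Omega_r.$$
By (5), we can fix $r$ so small that $\Delta B_+>C_1(|B_+|+|\nabla B_+|)$ on $\Omega_r$. Choose $\tau>0$, independent of $\phi$, such that $h\ge\tau B_+$ on the outer arc. The same inequality holds on $\Gamma_r$, where $B_+\le0$.

At a negative interior minimum of $h-\tau B_+$ we would have $0<h<\tau B_+$ and $\nabla h=\tau\nabla B_+$. Then
$$\Delta h\ge\tau\Delta B_+>C_1(h+|\nabla h|),$$
a contradiction. Thus $u(z)=h(s)\ge\tau B_+(s)\ge c\,\delta(z)$, which is (H).

If instead $\rho'$ is a plurisubharmonic defining function, negative in $D'$, take $h=-\rho'\circ F\circ\phi$. This function is superharmonic and comparable to $u\circ\phi$. Comparison with the subharmonic function $\tau B_+$ again gives (H). ∎

The proof of (H) did not use (E).

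### Proof of Proposition 2

Let $p'\in\partial D'$ and $K=F^{-1}(p')$.

*Every smooth closed 2-form $\omega$ defined near $K$ is exact near $K$.* Indeed, let $\omega$ be defined on an open set $U\supset K$. Choose a neighbourhood $U'$ of $p'$ such that $U'\cap D'$ is contractible and $W=G(U'\cap D')\subset U$. Then $\omega$ is exact on $W$. The short-time flow of a smooth inward pointing vector field moves $K$ into $W$ while staying in $U$. It does the same to a neighbourhood of $K$. The claim follows by homotopy invariance.

Suppose that $g:\mathbb C\to K$ is nonconstant and $J$-holomorphic, and that some such form satisfies
$$\omega(g_x,Jg_x)\ge c|dg|^2. \tag{9}$$
We apply Ahlfors's length–area argument to $S(r)=\int_{\mathbb D_r}|dg|^2$. A primitive of $\omega$ is bounded on $K$, so Stokes's theorem gives
$$S(r)\le C\int_{\partial\mathbb D_r}|dg|\le C\sqrt{rS'(r)}.$$
Hence $(-1/S)'\ge c/r$ for large $r$. This is impossible, since $-1/S<0$.

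If $J$ is tamed, the taming form satisfies (9). This includes the case $n=1$.

Let $n=2$. Every $J$-holomorphic curve in $\partial D$ is tangent to the complex line field $\mathcal H=\ker\partial\delta$. So it suffices to find a closed form near $K$ that is positive on $\mathcal H|_K$.

Given $p\in K$, choose coordinates $(z_1,z_2)$ centred at $p$, with $J_p$ standard and $\mathcal H_p=\{z_2=0\}$. For a sequence $z^k\to p$ in $K\setminus\{p\}$, apply Lemma 3 with $q_k=p$ and $s_k=|z^k|$. Any limit $X$ of $z^k/s_k$ satisfies $F_\infty(X)=0$. By (H) we have $\lambda_0>0$, so $X\in\mathcal H_p$. Therefore $|z_2|\le|z_1|$ on the part of $K$ in a small bidisc of radius $3r$.

Let $\chi\ge0$ be smooth and supported in $\mathbb D_r$, with $\chi(0)>0$. Take the form $\chi(z_1)\,i\,dz_1\wedge d\bar z_1$ on the bidisc of radius $2r$, and extend it by zero. It is smooth and closed off the set $\{|z_1|\le r,\ |z_2|=2r\}$, which misses $K$. For small $r$ it is nonnegative on $\mathcal H|_K$, and it is positive near $p$. A finite sum of these forms satisfies (9). ∎

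## 5. Domains in $\mathbb C^n$: proof of Theorem 1(A)

Condition (E) holds by Liouville's theorem. The function $j=(\det F')\circ G$ is holomorphic on $D'$, and $0<|j|\le M_0$ for some $M_0$. Since $F'$ is bounded, it suffices to bound $|j|$ from below.

Fix $q\in\partial D$ with inner unit normal $e$. All constants below are independent of $q$. The disc $\zeta\mapsto q+\zeta e$ is a normal disc. Put
$$f(\zeta)=F(q+\zeta e),\qquad\zeta\in\overline\Omega_r.$$
After a translation and a unitary change of the target coordinates, $F(q)=0$, and $\varrho=\delta'/|\nabla\delta'(0)|$ satisfies
$$d\varrho=\operatorname{Re}dw_n+O(|w|^\alpha). \tag{10}$$
Let $\Lambda\ge1$ be a Lipschitz constant of $F$, so that $|f(\zeta)|\le\Lambda|\zeta|$.

### Polynomial approximation

For a small fixed $R$, the set $W=D'\cap\{|w|<R\}$ is starlike about $w^0=(R/2)e_n$, where $e_n=(0,\dots,0,1)$. Indeed, at any zero $w$ of $\varrho$ in this ball, (10) gives $d\varrho_w(w-w^0)=-R/2+O(R^{1+\alpha})<0$.

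It is classical that a holomorphic function $h$ on a starlike domain is a locally uniform limit of polynomials. To recall the proof, put the centre at $0$. For $w$ in a compact subset,
$$h(w)=\frac1{2\pi i}\oint\frac{h(tw)}{t-1}\,dt,$$
where the contour surrounds $[0,1]$ closely. By Runge's theorem, $1/(t-1)$ is a uniform limit on this contour of polynomials in $1/t$. Substituting them in the integral gives polynomials in $w$.

### Scales at which the Hopf estimate fails

**Lemma 6.** *There are $\tau,s_0,C>0$ with the following property. If $0<s\le s_0$ and $\operatorname{Re}f_n(s)\le\tau s/4$, then*
$$\log\frac{2M_0}{|j(f(s'))|}\le C\log\frac{2M_0}{|j(f(s))|}\qquad(0<s'\le s).$$

*Proof.* We choose first $r$, then $\tau\le1$, then $s_0$. Let
$$Q_s=\{|w|\le2\Lambda s,\ \operatorname{Re}w_n\ge-\tau s/4\}.$$
For $w\in Q_s$, define $f^w=f+P$, where
$$P(\zeta)=w-f(s)+\tau\big(H_+(s)-H_+(\zeta)\big)e_n.$$
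Then $f^w(s)=w$ and $|P(\zeta)|\le Cs+2\tau|\zeta|$. We show that $f^w(\partial\Omega_r)\subset W$.

On $\Gamma_r$, inequality (4) gives $\operatorname{Re}P_n\ge\tau s/2+c\tau|\zeta|^{1+\beta}$. Since $\varrho\circ f\ge0$, (10) yields
$$\varrho(f^w(\zeta))\ge\frac{\tau s}2+c\tau|\zeta|^{1+\beta}-C(s+|\zeta|)^\alpha(s+\tau|\zeta|).$$
Consider separately the cases $s\le\tau|\zeta|$ and $s>\tau|\zeta|$. This shows that the subtracted term is at most
$$C_1\tau|\zeta|^{1+\alpha}+C_1\tau^{-\alpha}s^{1+\alpha},$$
with $C_1$ independent of $r,\tau,s$.

Fix $r$ with $C_1r^{\alpha-\beta}\le c$ and $(\Lambda+2)r<R/2$. Next fix $\tau$ so that $4\tau r<\operatorname{dist}(f(\zeta),\partial D')$ on the outer arc, for all $q$. If $s_0$ is small enough, then:

* $\varrho\circ f^w\ge\tau s/4$ on $\Gamma_r$;
* $f^w$ maps the outer arc into $D'$;
* $|f^w|<R$ on $\overline\Omega_r$.

Thus $\mathcal K=\bigcup_{w\in Q_s}f^w(\partial\Omega_r)$ is a compact subset of $W$. By the maximum principle, $\sup_{Q_s}|p|\le\sup_{\mathcal K}|p|$ for every polynomial $p$.

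Choose polynomials $p_k\to j$ and $\tilde p_k\to1/j$ locally uniformly on $W$. Both sequences converge uniformly on $Q_s$, and $p_k\tilde p_k\to1$ there. So $\tilde j=\lim p_k$ satisfies $0<|\tilde j|\le M_0$ on $Q_s$, and $\tilde j=j$ on $Q_s\cap W$.

The function $\log(2M_0/|\tilde j|)$ is positive and harmonic in the interior of $Q_s$. For $0<s'\le s$ we have $|f(s')|\le\Lambda s$. Also, by (10), $\operatorname{Re}f_n(s')\ge-Cs^{1+\alpha}\ge-\tau s/8$ if $s_0$ is small. So the points $f(s')/s$ lie in a fixed compact subset of the interior of the convex set $Q_1$. Harnack's inequality finishes the proof. ∎

### Conclusion

Call $s\in(0,s_0]$ *bad* if $\operatorname{Re}f_n(s)\le\tau s/4$. If $s$ is not bad and $s_0$ is small, (10) gives $u(q+se)\ge c\tau s$. By (6), after decreasing $s_0$, both inequalities in (7) hold at every such $s$, with $\varepsilon=0$ and a fixed $c_0$. Decrease $s_0$ once more so that Proposition 4 applies.

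If no $s$ is bad, Proposition 4 gives $|j(f(s))|\ge c$ on $(0,s_0]$.

Otherwise, let $s_1$ be the largest bad value. Then $|j(f(s))|\ge c$ on $[s_1,s_0]$. This follows from Proposition 4 and continuity if $s_1<s_0$, and from compactness if $s_1=s_0$. Lemma 6, applied at $s_1$, gives a uniform lower bound on $(0,s_1]$ as well.

The normal segments cover a one-sided neighbourhood of $\partial D$. Hence $\inf_{D'}|j|>0$. ∎

## 6. Boundary homeomorphisms: proof of Theorem 1(B)

Take $\delta'\in C^{1,1}$. The map $F:\overline D\to\overline D'$ is a homeomorphism, so (E) holds and $G$ is uniformly continuous.

Through each $w\in D'$, in each direction, there is a disc in $D'$ of radius $c\,\delta'(w)$ as in fact 1. The diameters of the images of these discs under $G$ tend to $0$ as $w\to\partial D'$. By facts 3 and 2, after rescaling to the unit disc their derivatives at the centre tend to $0$. That is,
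$$\delta'(w)\,\|dG(w)\|\longrightarrow0\quad\text{as }w\to\partial D'. \tag{11}$$

**Lemma 7.** *Let $p\in\partial D$ and $0<\varepsilon<1$. In a chart about $p$ there is a constant vector $e$ with $d\delta_p(e)>0$ such that $du(e)\ge c\,u^\varepsilon$ on $D$ near $p$, for some $c>0$.*

*Proof.* Centre the chart at $p$. Choose the coframe $\theta$ so that its last component at $p$ is $\partial\delta_p$. Define $e$ by $\theta_p(e)=(0,\dots,0,1)^T$.

*Step 1: an auxiliary function.* Let $\gamma\in(0,\pi/4)$ be small, depending only on $\varepsilon$. Put
$$\kappa=\frac{\pi}{2(\pi-\gamma)}\in\Big(\frac12,\frac23\Big),\qquad m=-\cos\kappa\pi>0.$$
For $h\in\mathbb C$, with $|\arg h|\le\pi$, define
$$\chi(h)=|h|^\kappa\cos\big(\kappa(\pi-|\arg h|)\big).$$
This continuous function is harmonic off $[0,\infty)$, and near $(0,\infty)$ it is the maximum of two harmonic functions. So it is subharmonic on $\mathbb C$. It is Hölder continuous of exponent $\kappa$, and
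$$\chi(1)=-m,\qquad\chi(h)\ge-m|h|^\kappa,\qquad\chi(h)\ge0\ \text{ if }|\arg h|\ge\gamma.$$

For row vectors $\eta\in\mathbb C^n$, average $\chi((\eta S)_n)$ over $S\in GL_n(\mathbb C)$ against a smooth probability density concentrated near the identity. The result $\chi_1$ is plurisubharmonic, smooth off $0$, and positively homogeneous of degree $\kappa$. We can arrange that $|\chi_1(\eta)-\chi(\eta_n)|\le m|\eta|^\kappa/8$. Set
$$\Psi(\eta)=\chi_1(\eta)+\tfrac m2|\eta|^\kappa.$$
Its complex Hessian is at least $c|\eta|^{\kappa-2}$ times the identity.

*Step 2: a covector along a normal disc.* Let $w\in D'$ be near $F(p)$, and let $\psi$ be a normal disc for $D'$ with $\psi(t)=w$. All estimates below are uniform in $w$. For small $r$, (3) gives
$$\Sigma:=\{|\zeta|<r:\psi(\zeta)\in D'\}\subset\{|\arg\zeta|<2\pi/3\}.$$
Put $g=G\circ\psi$ on $\Sigma$. Given $\sigma>0$, continuity of $G$ gives $|g|\le\sigma$ once $r$ is small and $w$ is close to $F(p)$.

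On $\mathbb D_r$, solve the linear equation $\xi_{\bar\zeta}=-\xi b'$ for a row vector $\xi$ with $\xi(0)\theta'_{\psi(0)}=\partial\delta'_{\psi(0)}$. Here $\psi^*a'=b'd\bar\zeta$. For small $r$, the usual Neumann series for the Cauchy transform gives a smooth solution with a uniform $C^1$ bound and $|\xi|\asymp1$. Since $\delta'\in C^{1,1}$,
$$\xi(\zeta)\theta'_{\psi(\zeta)}=\partial\delta'_{\psi(\zeta)}+O(|\zeta|).$$
Set $\eta=\xi\,(\Phi\circ g)$. By (2),
$$\eta_{\bar\zeta}=-\eta b,\qquad \eta\,\theta_g=\partial u_g+O(|\zeta|),\qquad \frac{c}{\|dG\circ\psi\|}\le|\eta|\le C. \tag{12}$$

*Step 3: a subharmonic function.* Put $X=|\eta_\zeta|/|\eta|$ and $Y=|dg|$. By (2) and (12),
$$|\eta_{\bar\zeta}|\le CY|\eta|,\qquad|\eta_{\zeta\bar\zeta}|\le C(XY+Y^2)|\eta|.$$
The chain rule and the homogeneity of $\Psi$ give
$$\Delta\Psi(\eta)\ge|\eta|^\kappa(cX^2-CXY-CY^2)\ge|\eta|^\kappa(c_1X^2-C_1Y^2).$$
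An inequality of the same form holds for $|\eta|^\kappa$. Together with (1), this gives
$$\Delta\big(|g|^2|\eta|^\kappa\big)\ge|\eta|^\kappa\big(c_2Y^2-C_2\sigma(X^2+Y^2)\big).$$
These constants do not depend on $\sigma$ or $r$. Take $N=2C_1/c_2$ and then $\sigma$ small, with $N\sigma^2\le m/8$. The function
$$U=\Psi(\eta)+N|g|^2|\eta|^\kappa$$
is then subharmonic on $\Sigma$, and
$$\chi(\eta_n)+\tfrac{3m}8|\eta|^\kappa\le U\le\chi(\eta_n)+\tfrac{3m}4|\eta|^\kappa. \tag{13}$$

*Step 4: $\eta$ lies in a cone.* Write $\partial\delta=\nu\theta$, so that $\nu(p)=(0,\dots,0,1)$. For small $\sigma$, the right side of (13), as a function of $\eta$, is nonpositive on each ray $[0,\infty)\,\nu(z)$ with $|z|\le\sigma$.

Let $\zeta\to\zeta_0\in\partial\Sigma$, where $\psi(\zeta_0)\in\partial D'$. By (6) and (12), $\eta(\zeta)$ lies within $C|\zeta_0|+o(1)$ of such a ray. Hölder continuity gives $\limsup U\le C|\zeta_0|^\kappa$. On $|\zeta|=r$ the same bound holds with a constant depending on $r$, because $U$ is bounded.

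The harmonic function $\operatorname{Re}\zeta^\kappa$ is comparable to $|\zeta|^\kappa$ on $\Sigma$. So the maximum principle gives $U\le C|\zeta|^\kappa$ on $\Sigma$.

If $|\eta_n|\le|\eta|/16$ or $|\arg\eta_n|\ge\gamma$, then (13) gives $U\ge m|\eta|^\kappa/8$, and hence $|\eta|\le C|\zeta|$. On the other hand, $\delta'\circ\psi\asymp|\zeta|$ in the sector $|\arg\zeta|\le\pi/4$. By (11) and (12), $|\eta|/|\zeta|\to\infty$ and $|\zeta||dg|\to0$ uniformly as $\zeta\to0$ in this sector.

So there is $r_1>0$, independent of $w$, such that for $0<|\zeta|\le2r_1$ in the sector,
$$|\eta|\le16|\eta_n|,\qquad|\arg\eta_n|<\gamma,\qquad|(\log\eta_n)_{\bar\zeta}|\le\gamma/|\zeta|. \tag{14}$$

*Step 5: slow decay.* Let $0<x\le r_1$. On the disc $|\zeta-x|<x/2$, subtract from $\log\eta_n$ the Cauchy transform of its $\bar\zeta$-derivative. By (14), this transform has modulus at most $2\gamma$. The difference is holomorphic, and its imaginary part is bounded by $3\gamma$. The Borel–Carathéodory inequality gives
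$$|\log\eta_n(x')-\log\eta_n(x)|\le C_3\gamma\qquad(3x/4\le x'\le x),$$
where $C_3$ is an absolute constant.

By (12) and (14), $|\eta_n(r_1)|\ge c$. For $w$ close to $F(p)$ we have $t<r_1$, and iteration gives $|\eta_n(t)|\ge ct^{C_4\gamma}$ with $C_4$ absolute. We choose $\gamma$ at the outset so that $C_4\gamma\le\varepsilon$.

Finally, at $z=G(w)=g(t)$, (12) and (14) give
$$du_z(e)\ge\operatorname{Re}\eta_n(t)-C\sigma|\eta_n(t)|-Ct\ge ct^\varepsilon$$
for small $\sigma$ and $t$. Since $t\asymp u(z)$, the lemma follows. ∎

### Hölder continuity of $G$

Put $\varepsilon_0=\alpha/8$ and apply Lemma 7 with $\varepsilon=\varepsilon_0/(1+\varepsilon_0)$. Normalize $e$ to unit length. Along a ray $z_s=q+se$, with $q\in\partial D$ near $p$, we have $\frac d{ds}u^{1-\varepsilon}\ge c$. Hence
$$u(z_s)\ge cs^{1+\varepsilon_0},\qquad du_{z_s}(e)\ge cs^{\varepsilon_0}.$$
Proposition 4 and compactness give $\|(dF)^{-1}\|\le C\delta^{-\varepsilon_0}$ on $D$. Since $u\le C\delta$,
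$$\|dG\|\le C(\delta')^{-\varepsilon_0}. \tag{15}$$
By the Hardy–Littlewood lemma, $G$ is Hölder continuous of exponent $1-\varepsilon_0$ on $\overline D'$. In particular, $\delta\circ G\le C(\delta')^{1-\varepsilon_0}$.

### The Hopf condition

Let $\psi$ be a normal disc through $w=\psi(t)$, and put $g=G\circ\psi$ on $\overline\Omega_r$. Fix $r$ so small that each such $g$ stays in a chart. Let $q=g(0)\in\partial D$ and $h=d\delta_q(g-q)$.

Since $(1+\alpha)(1-\varepsilon_0)\ge1+\beta$, we have
$$|h-\delta\circ g|\le C|\zeta|^{1+\beta}\ \text{ on }\overline\Omega_r,\qquad\delta\circ g\le C|\zeta|^{1+\beta}\ \text{ on }\Gamma_r.$$
Thus $h\le CB_-$ on $\partial\Omega_r$. In $\Omega_r$ we have $\delta'\circ\psi\ge c|\zeta|^{1+\alpha}$. So (1) and (15) give
$$|\Delta h|\le C|dg|^2\le C|\zeta|^{-2\varepsilon_0(1+\alpha)}\le C|\zeta|^{\alpha-1}.$$
By (5), for a large uniform $C'$ the function $h-C'B_-$ is subharmonic, and it is nonpositive on $\partial\Omega_r$. Therefore $h(t)\le Ct$, and
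$$\delta(G(w))\le h(t)+Ct^{1+\beta}\le C\delta'(w).$$
This is (H). Corollary 5 completes the proof of (B), and with it the proof of Theorem 1. ∎
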